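\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,parskip,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gest}{\ge_{\mathrm{st}}}

\title{Robust Stable Matchings When Every Agent Errs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{robust stable matching} \cite{MV} is a stable matching that is most likely to stay stable after a random error in the preference lists. Efficient algorithms were known when the error is one shift in one list, or when only a constant number of agents on one side are uncertain.

In this paper all agents err, simultaneously and independently, according to any of the standard models of noisy rankings: Mallows, Plackett--Luce or Thurstone. With noise on one side, we prove that the probability of staying stable is log-supermodular on the lattice of stable matchings. It can therefore be maximized in polynomial time, exactly for the first two models. With noise on both sides, this property fails and the problem becomes NP-hard. Our main result is a polynomial time approximation scheme for minimizing the probability of instability in this case, up to an inverse-polynomial additive error.

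Some assumption on the errors is necessary. For an arbitrary permutation of a single list, the case left open by Gangam, Mai, Raju and Vazirani \cite{GMRV}, we show that the largest probability of stability is NP-hard to approximate within $n^{1-\eps}$.
\end{abstract}

\section{Introduction}

Gale and Shapley \cite{GS} showed that every two-sided market has a stable matching. A market may have exponentially many, and they form a distributive lattice \cite{Knuth,GI}. The lists reported by the agents are rarely exact, so it is natural to ask which element of this lattice is most likely to survive the errors.

Mai and Vazirani \cite{MV} made the question precise. Let $A$ be an instance on $n$ workers and $n$ firms, let $\Mc_A$ be its set of stable matchings, and let $B$ be a random perturbation of $A$. For a perfect matching $M$, write
\[ P(M)=\Pr[M\text{ is stable for }B],\qquad r(M)=1-P(M). \]
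We call $r(M)$ the \emph{risk} of $M$. A \emph{robust stable matching} is a matching of least risk in $\Mc_A$. The algorithm of \cite{MV} finds one when $B$ is obtained by shifting one entry of one list. Gangam, Mai, Raju and Vazirani \cite{GMRV} allowed one list to be permuted arbitrarily, and showed how to find a matching of risk zero if there is one. They asked whether the risk can be minimized in their setting, and what can be done when many agents err at once.

In a real market every list is somewhat wrong, and no matching has risk zero. We study this situation under the usual statistical models of a noisy ranking \cite{Marden}. In the \emph{Mallows model}, the probability of a list decays exponentially with its number of inversions. In a \emph{random utility model}, the agent adds independent noise to its utilities and sorts them. Gumbel noise gives the Plackett--Luce (logit) model, and Gaussian noise gives the Thurstone (probit) model.

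We call an agent's noise \emph{log-concave} if it is Mallows, or a random utility model with a positive log-concave noise density. We call it \emph{standard} if, in the second case, the density is also symmetric or Gumbel. Each agent has its own parameters, and we make no assumption on the amount of noise. Our main result is the following.

\begin{theorem}\label{thm:main}
Fix $\eps>0$, and let all $2n$ agents have independent standard noise. There is a deterministic algorithm that, given $\delta>0$, runs in time polynomial in the input size and $1/\delta$ and finds $M\in\Mc_A$ with
\[ r(M)\le(1+\eps)\min_{M'\in\Mc_A}r(M')+\delta . \]
The same holds with $\Mc_A$ replaced by the set of all perfect matchings.
\end{theorem}

In particular, the largest probability of stability can be attained up to any fixed additive error. The starting point is a structural fact about one-sided noise. It is a probabilistic counterpart of the theorem of \cite{GMRV} that the matchings surviving a one-sided change form a sublattice.

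\begin{theorem}\label{thm:one}
Suppose the workers keep their lists and the firms have independent log-concave noise. Then for all $M,M'\in\Mc_A$,
\begin{equation}\label{eq:lsm}
P(M\wedge M')\,P(M\vee M')\ \ge\ P(M)\,P(M').
\end{equation}
Hence the robust stable matchings form a sublattice. For Mallows and Plackett--Luce noise, one of them can be found in polynomial time. In general, $P$ can be maximized over $\Mc_A$ within a factor $1+\eps$ in time polynomial in the input size and $1/\eps$.
\end{theorem}

The next two theorems show that Theorem~\ref{thm:main} cannot be made exact, and cannot be extended to arbitrary errors.

\begin{theorem}\label{thm:hardtwo}
Fix any random utility model, and allow noise on both sides. Then \eqref{eq:lsm} can fail, and it is NP-hard to maximize $P$ over $\Mc_A$ within a factor $2^{\alpha n}$, for some constant $\alpha>0$.
\end{theorem}

\begin{theorem}\label{thm:hardone}
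\begin{enumerate}
\item[(a)] Let $B$ be uniform over a given set of at most $n$ instances, each obtained from $A$ by permuting one firm's list. For every $\eps>0$, it is NP-hard to maximize $P$ over $\Mc_A$ within a factor $n^{1-\eps}$. Under the Unique Games Conjecture, it is NP-hard to minimize $r$ over $\Mc_A$ within any constant factor.
\item[(b)] Let the workers keep their lists, and let each firm independently draw one of at most two given lists. It is NP-hard to minimize $r$ within a factor $1.36$, over $\Mc_A$ or over all perfect matchings.
\end{enumerate}
\end{theorem}

Part (a) answers the first question of \cite{GMRV} in the negative, unless $\mathrm{P}=\mathrm{NP}$.

\subsection{Related work}

Aziz et al.\ \cite{Aziz} studied the problem of maximizing $P$ over all matchings. They solved it when one side is certain and only a constant number of agents are uncertain, by trying all partners for those agents. We use a similar enumeration. They proved the problem NP-hard in the \emph{compact indifference model}, where ties are broken uniformly at random. Theorem~\ref{thm:main} covers that model: give tied entries equal utilities and separate the others by large gaps. They left open the complexity of the \emph{lottery model}, where each agent has an explicit distribution over lists. Theorem~\ref{thm:hardone}(b) shows that it is NP-hard.

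Boehmer and Boehmer \cite{BB} estimated $P(M)$ by sampling, for given $M$, under Mallows noise on all agents. In their experiments, stable matchings of one instance can differ noticeably in robustness, and the Gale--Shapley matchings tend to be less robust than those of least total rank. We know of no earlier algorithm with a guarantee for optimizing $P$ under any of our three noise models.

Chen, Skowron and Sorge \cite{CSS} find matchings that survive a bounded number of adversarial swaps. Deciding whether two arbitrary instances share a stable matching is NP-hard \cite{MO}, and \cite{GMRV26} studies this question in terms of the number of agents that change. Linear objectives over $\Mc_A$ reduce to minimum cut \cite{ILG}, and Faenza, Foussoul and He \cite{FFH} characterize the objectives that do so.

\subsubsection{A matter of nomenclature}

In \cite{GMRV26}, a matching is called robust if it is stable for each of several given instances; \cite{GMRV} calls this fully robust. We keep the probabilistic meaning of \cite{MV}.

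\subsection{Overview of structural and algorithmic ideas}

Stability depends only on the set of agents that each agent ranks above its partner. In a random utility model, call the noisy utility of the partner the agent's \emph{cutoff}. Given all cutoffs, different pairs block independently. Knuth \cite{Knuth} used this conditioning for uniformly random lists. The Mallows model is not defined through utilities, but we show that it also has cutoffs (Section~\ref{sec:cutoffs}).

In {\bf Setting I} only the firms are noisy. Moving up the lattice gives a firm a better partner and more workers who would like to join it. Both changes favor high cutoffs. So the integrand of $P(M)$ is log-supermodular jointly in the matching and the cutoffs, and integration preserves this (Section~\ref{sec:one}).

In {\bf Setting II} both sides are noisy. Now $P$ is not log-supermodular, and it does not factor over agents. We replace it by a mean-field bound (see \cite{WJ}), in which each agent chooses a distribution for its cutoff and pays a relative entropy. We order these distributions stochastically, a device also used in \cite{Bach}. The bound itself need not be log-supermodular. We repair it by charging an agent according to its original distribution on every pair that it prefers, in $A$, to its partner. The repaired bound can be evaluated by one submodular minimization and optimized by a second.

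It remains to show that the bound is nearly tight (Section~\ref{sec:tight}). After we discard cutoffs that almost surely cause blocking, the expected number of blocking pairs is $O(r(M))$. Hence only constantly many agents carry a substantial risk. We enumerate their partners and sum over their cutoffs exactly. For the others, the total cost is close to a sum of one-agent terms, and for such sums the mean-field bound is exact.

\section{Preliminaries}

\subsection{The lattice of stable matchings}

Lists are strict and complete, and matchings are perfect unless called partial. We write $b>_a b'$ if $a$ prefers $b$ to $b'$ \emph{in $A$}. A pair $wf\notin M$ \emph{blocks} $M$ if both agents prefer each other to their partners, and $M$ is \emph{stable} if no pair blocks it. Write $M\preceq M'$ if every worker weakly prefers $M$. We use the following facts \cite{GI}.

\begin{itemize}
\item $(\Mc_A,\preceq)$ is a distributive lattice $\Lc_A$. The join $M\vee M'$ gives each firm the better and each worker the worse of its two partners. The meet does the opposite.
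\item \emph{Opposition.} If $wf$ lies in some stable matching but not in the stable matching $M$, then exactly one of $w,f$ prefers the other to its partner in $M$.
\item $\Lc_A$ is isomorphic to the lattice of closed sets of the rotation poset, which can be computed in polynomial time. The stable matchings containing a given set of pairs form a sublattice, whose poset can also be computed in polynomial time (see also \cite{GMRV}).
\end{itemize}

\subsection{Submodular functions}

A function $g$ on a lattice is \emph{submodular} if $g(x\wedge y)+g(x\vee y)\le g(x)+g(y)$. This is unaffected by reversing the order. A positive function $\phi$ is \emph{log-supermodular} if $-\log\phi$ is submodular. Any function on a chain is submodular. On a product of two chains, so are $-g(x)g'(y)$ for nondecreasing $g,g'$, and any convex function of $x-y$. The next lemma collects known facts \cite{Topkis,AD,KR}.

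\begin{lemma}\label{lem:closure}
\begin{enumerate}
\item[(a)] If $f,g\ge0$ are submodular, $f$ is nonincreasing and $g$ is nondecreasing, then $fg$ is submodular.
\item[(b)] If $g(x,y)$ is submodular on a finite sublattice of $X\times Y$, then $\min_y g(x,y)$ is submodular.
\item[(c)] If $\phi(x,y)$ is log-supermodular on $X\times Y$, where $Y$ is a finite distributive lattice or $\mathbb R$, then its sum or integral over $y$ is log-supermodular.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), write the values at two points as $f_i=f_\vee+a_i$ and $g_i=g_\wedge+b_i$, where $a_i,b_i\ge0$ and the subscripts $\vee,\wedge$ denote values at the join and meet. Then
\[ f_\wedge g_\wedge+f_\vee g_\vee\le(f_\vee+a_1+a_2)g_\wedge+f_\vee(g_\wedge+b_1+b_2)\le f_1g_1+f_2g_2 . \]
For (b), take the meet and join of two minimizers. Part (c) is the four functions theorem \cite{AD,KR}, applied to $\phi(x,\cdot)$, $\phi(x',\cdot)$, $\phi(x\vee x',\cdot)$ and $\phi(x\wedge x',\cdot)$.
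\end{proof}

\begin{lemma}\label{lem:sfm}
Let $g$ be submodular on the closed sets of a given poset with $s$ elements. Given an oracle for a rational function $\tilde g$ with $|\tilde g-g|\le\sigma$, one can minimize $g$ within additive error $2\sigma(s^2+1)$ in polynomial time.
\end{lemma}
\begin{proof}
For incomparable sets, $|S\cup T|^2+|S\cap T|^2-|S|^2-|T|^2\ge2$. So $\tilde g(S)-2\sigma|S|^2$ is submodular, and it can be minimized exactly over the closed sets in polynomial time \cite{GLS}.
\end{proof}

\subsection{The noise models}

In the Mallows model, agent $a$ has a rational parameter $q_a\in(0,1)$. A list with $i$ inversions relative to its list in $A$ has probability proportional to $q_a^i$.

In a random utility model, $a$ has utilities with $u_a(b)\ge u_a(b')$ whenever $b>_ab'$. Its list in $B$ is sorted by decreasing $u_a(b)+\xi_{ab}$, where the $\xi_{ab}$ are independent with density $\varphi$. The density is fixed, log-concave and positive on $\mathbb R$. We assume that $\log\varphi(y)$ can be computed to $k$ bits in time polynomial in $k$, $|y|$ and the encoding length of $y$. The utilities are rational, except that for Plackett--Luce noise the input consists of rational weights $e^{u_a(b)}$.

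Write $G(y)=\Pr[\xi>y]$. Log-concavity of $\varphi$ implies that $\varphi$ is bounded with exponentially decaying tails, that $G$ is log-concave, and that $\varphi(y-t)/\varphi(y)$ is nondecreasing in $y$ for $t\ge0$.

\section{Cutoffs}\label{sec:cutoffs}

Fix an agent $a$, which we omit from the notation. Its \emph{envy set at $m$} is the set of agents that it ranks above $m$ in $B$. For a random utility model put $\kappa=0$. For the Mallows model, number the list of $a$ as $1,\dots,n$ from best to worst, and put
\[ \kappa=-\log q,\qquad u(b)=-\kappa b,\qquad G(y)=1/(1+e^y). \]
Thus $\xi$ is logistic in this case, and its density is symmetric and log-concave. In both cases let $p_m$ be the density of the \emph{cutoff} $x=u(m)+\kappa\theta+\xi$, where $\theta$ is uniform on $[0,1]$ and independent of $\xi$. Define
\[ F^-_b(x)=G(x-u(b)),\qquad F^+_b(x)=G(x-u(b)-\kappa). \]

\begin{lemma}\label{lem:cutoff}
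The envy set at $m$ has the following distribution. Draw $x\sim p_m$. Then include each $b\ne m$ independently, with probability $F_b^-(x)$ if $b<_am$ and $F_b^+(x)$ if $b>_am$.
\end{lemma}
\begin{proof}
For a random utility model this is the definition. Consider the Mallows model. Let $e(b)=b-1$ for $b\in\{1,\dots,m-1\}$ and $e(b)=b$ for $b\in\{m+1,\dots,n\}$. Let $[k]!=\prod_{i\le k}(1-q^i)/(1-q)$ be the total weight of the orderings of $k$ items.

Take a set $S\not\ni m$ of size $k$. The list consisting of $S$ in increasing order, then $m$, then the rest in increasing order has $\sum_{b\in S}e(b)-\binom{k+1}2+m-1$ inversions. Summing over the orders of the two parts,
\begin{equation}\label{eq:mallows}
\Pr[\text{envy set}=S]\ \propto\ \omega_k\prod_{b\in S}q^{e(b)},\qquad \omega_k=q^{-\binom{k+1}2}\,[k]!\,[n-1-k]! .
\end{equation}

Now consider the procedure in the statement, and put $t=e^{-x}$. Item $b$ is included with probability $tq^{e(b)}/(1+tq^{e(b)})$. The density of $x$ is proportional to $G(x+\kappa(m-1))-G(x+\kappa m)$, so that of $t$ is proportional to $1/((1+tq^{m-1})(1+tq^m))$. The exponents $e(b)$, $m-1$ and $m$ run over $0,\dots,n$. Hence the procedure yields $S$ with probability proportional to
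\[ I_k\prod_{b\in S}q^{e(b)},\qquad I_k=\int_0^\infty\frac{t^k\,dt}{\prod_{j=0}^n(1+tq^j)} . \]
This is a case of Ramanujan's $q$-beta integral \cite{Askey}, and we only need its recurrence. For $1\le k\le n-1$, the integral $\int_0^\infty t^{k-1}\prod_{j=0}^{n-1}(1+tq^j)^{-1}dt$ equals $I_{k-1}+q^nI_k$. After the substitution $t\mapsto qt$, it equals $q^k(I_{k-1}+I_k)$. Therefore
\[ \frac{I_k}{I_{k-1}}=q^{-k}\,\frac{1-q^k}{1-q^{n-k}}=\frac{\omega_k}{\omega_{k-1}} . \qedhere \]
\end{proof}

\begin{lemma}\label{lem:props}
Log-concave noise satisfies (C1) and (C2) below. Standard noise also satisfies (C3).
\begin{enumerate}
\item[(C1)] The $p_m$ are positive, and $p_{m'}/p_m$ is nondecreasing when $m'>_am$. The functions $F_b^-\le F_b^+$ are nonincreasing.
\item[(C2)] If $b>_am$, then $F_b^+(x)\ge p_m([x,\infty))$.
\item[(C3)] For each $\gamma\in(0,1)$ there is $\eta>0$, depending only on $\gamma$ and $\varphi$, with the following property. Let $b<_am$, $x\sim p_m$ and $U=F_b^-(x)$, and let $C$ be an event $\{x\ge x_0\}$. If $\E[U\mathbf 1_C]\le\eta$, then $\E[U^2\mathbf 1_C]\le\gamma\,\E[U\mathbf 1_C]$.
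\end{enumerate}
\end{lemma}
\begin{proof}
The $p_m$ are translates of one log-concave density, which gives (C1). If $b>_am$, then $u(b)+\kappa\ge u(m)+\kappa\theta$, which gives (C2).

For (C3), let $U_t=G(\xi+t)$. We first show that $\E U_t^2/\E U_t\to0$ as $t\to\infty$. For Gumbel noise the ratio is $2/(2+e^t)$. For symmetric noise, fix $y_0>0$ and let $t>2y_0$. Then $\E U_t^2\le G(y_0)\E U_t+G(t-y_0)$ and $\E U_t=\int\varphi(y)G(t-y)\,dy$. For $y_0\le y\le t-y_0$, log-concavity of $G$ gives $\varphi(y)\ge2\varphi(0)G(y)$ and $G(y)G(t-y)\ge G(y_0)G(t-y_0)$. Hence
\[ \frac{\E U_t^2}{\E U_t}\le G(y_0)+\frac1{2\varphi(0)G(y_0)(t-2y_0)} . \]
Letting $t\to\infty$ and then $y_0\to\infty$ proves the limit.

Choose $t_0>0$ so that the ratio is at most $\gamma$ for $t\ge t_0$, and let $\eta=\gamma^2\E U_{2t_0}$. Put $g=u(m)-u(b)$. Since $g\ge\kappa$, the variable $U$ is a mixture of the $U_t$ with $t\in[g,2g]$. The density of $U_t$ at $G(y)$ is $\varphi(y-t)/\varphi(y)$. So $U$ has a nonincreasing density on $[0,1]$, and therefore $\E[U\mathbf 1_{U\le s}]\ge s^2\E U$ for $s\in[0,1]$.

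Write $C=\{U\le s\}$. If $s\le\gamma$, the conclusion is immediate. Otherwise $\E U_{2g}\le\E U\le\eta/\gamma^2=\E U_{2t_0}$. Then $g\ge t_0$, so $\E U^2\le\gamma\E U$. Restricting to $U\le s$ can only lower the ratio of these two moments.
\end{proof}

The algorithms use finitely many cutoffs. The following lemma is proved in Appendix~\ref{app:tables}.

\begin{lemma}\label{lem:tables}
Given $\zeta>0$, one can compute, in time polynomial in the input size and $1/\zeta$, rational \emph{tables} $p_m$ and $F_b^\pm$ on a set of cutoffs $[N]=\{1,\dots,N\}$ such that:
\begin{itemize}
\item the procedure of Lemma~\ref{lem:cutoff} gives each envy set within total variation distance $\zeta$;
\item (C1) and (C2) hold;
\item for standard noise, (C3) holds whenever $\zeta\le\eta$, with $2\zeta$ added to the right side of its conclusion.
\end{itemize}
\end{lemma}

We now restore the index $a$. Given a matching $M$, let $\mu_a=p_{a,M(a)}$ and $\mu=\prod_a\mu_a$. Let $F_{ab}$ be $F^+_{ab}$ if $b>_aM(a)$, and $F^-_{ab}$ otherwise. Given cutoffs $x\sim\mu$, the pairs $e=wf\notin M$ block independently, with probabilities
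\[ k_e=F_{wf}(x_w)\,F_{fw}(x_f). \]
Thus $P(M)=\E_\mu\prod_{e\notin M}(1-k_e)$. Sums over pairs below always range over the pairs outside $M$.

\section{Setting I: Noise on One Side}\label{sec:one}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Let $M\in\Mc_A$, and let $\chi_{wf}(M)$ be the indicator of $f>_wM(w)$. Then $P(M)=\prod_f\pi_f(M)$, where $\pi_f(M)$ is the probability that the envy set of $f$ contains no $w$ with $\chi_{wf}(M)=1$. By stability, each such $w$ has $w<_fM(f)$. Lemma~\ref{lem:cutoff} gives
\[ \pi_f(M)=\int p_{f,M(f)}(x)\prod_w\bigl(1-F^-_{fw}(x)\bigr)^{\chi_{wf}(M)}dx . \]
The maps $M\mapsto M(f)$ and $M\mapsto\chi_{wf}(M)$ are lattice homomorphisms from $\Lc_A$ to chains. By (C1), the first factor is log-supermodular on $\Lc_A\times\mathbb R$. So is each other factor, because $\log(1-F^-_{fw}(x))$ is nondecreasing in $x$. By Lemma~\ref{lem:closure}(c), each $\pi_f$ is log-supermodular. This proves \eqref{eq:lsm}, and it follows that the meet and join of two maximizers are maximizers.

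For Plackett--Luce noise, $\pi_f(M)$ is the weight of $M(f)$ divided by the total weight of $M(f)$ and the workers with $\chi_{wf}(M)=1$. For Mallows noise, it is computed from \eqref{eq:mallows} by evaluating elementary symmetric polynomials. In both cases $P(M)$ is a rational number with polynomially many bits. Distinct values of $\log P$ thus differ by at least $2^{-\mathrm{poly}}$, and Lemma~\ref{lem:sfm} applied to $-\log P$ finds an exact optimum.

In general, the cutoff of $f$ is at least $u_f(M(f))+\xi$, and every relevant $w$ has $u_f(w)\le u_f(M(f))$. So $\pi_f(M)\ge\E(1-G(\xi))^{n-1}=1/n$. The tables therefore give $\log P(M)$ within $O(n^2\zeta)$, and Lemma~\ref{lem:sfm} applies with $\zeta=\eps/\mathrm{poly}(n)$.
\end{proof}

\section{Setting II: Noise on Both Sides}\label{sec:two}

In this section the noise is standard, and $P$ and $r$ refer to the tables of Lemma~\ref{lem:tables}. Fix $\tau\in(0,1/2]$ and define
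\[ c(s)=-\log\bigl(1-(1-\tau)s\bigr)=\sum_{j\ge1}\frac{(1-\tau)^j}{j}s^j,\qquad h=\sum_e c(k_e). \]
On $[0,1]$, the function $c$ is increasing and $0\le c(s)\le s/\tau$. If $X$ is the number of blocking pairs of $M$, then
\begin{equation}\label{eq:thin}
\E_\mu e^{-h}=\E\,\tau^X\le P(M)+\tau r(M).
\end{equation}

\subsection{A log-supermodular bound}

Let $H$ be a partial matching. Its agents are \emph{fixed}, and the others are \emph{free}. When optimizing over $\Mc_A$, let $\Lc_H$ consist of the matchings in $\Mc_A$ that contain $H$. When optimizing over all matchings, let $\Lc_H$ consist of the matchings that contain $H$ and are not blocked in $A$ by two free agents. In both cases $\Lc_H$ is isomorphic to a sublattice of the stable matching lattice of the free agents, and its poset can be computed.

For distributions on $[N]$, write $\nu\gest\nu'$ if every tail $T_\nu(x)=\sum_{y\ge x}\nu(y)$ is at least $T_{\nu'}(x)$. This order is a lattice, with meet and join given by the pointwise minimum and maximum of tails. Let $J$ be an integer, chosen in the proof of Theorem~\ref{thm:tight}.

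\begin{definition}
A \emph{state} of a free agent $a$ is a pair $(m,\nu_a)$, where $m$ is a partner and $\nu_a\gest p_{a,m}$ is a distribution whose tails are multiples of $1/J$. A state of a fixed agent $a$ is a cutoff $z_a\in[N]$. A \emph{configuration} $(M,z,\nu)$ consists of $M\in\Lc_H$, a state $z_a$ for each fixed agent, and a state $(M(a),\nu_a)$ for each free agent.
\end{definition}

Order the states of a free agent coordinatewise, by $\ge_a$ and $\gest$. By (C1), $m'>_am$ implies $p_{a,m'}\gest p_{a,m}$, so the states are closed under coordinatewise meet and join. Order configurations by using the state order for firms and its reverse for workers. This agrees with $\preceq$ on matchings, so the configurations form a sublattice of the product of the state lattices.

In a configuration, define independent random variables
\[
U_{ab}=\begin{cases}
F_{ab}(z_a)&\text{if $a$ is fixed},\\
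F^-_{ab}(x),\ x\sim\nu_a&\text{if $a$ is free and }b\le_aM(a),\\
F^+_{ab}(x),\ x\sim\mu_a&\text{if $a$ is free and }b>_aM(a).
\end{cases}
\]
Note that the last line uses $\mu_a$ rather than $\nu_a$. With $\KL(\nu\|\mu)=\sum_x\nu(x)\log(\nu(x)/\mu(x))$, put
\begin{align*}
\Psi(M,z,\nu)&=\sum_{a\text{ free}}\KL(\nu_a\|\mu_a)+\sum_{wf\notin M}\E\,c(U_{wf}U_{fw}),\\
\Phi(M,z)&=\min_\nu\Psi(M,z,\nu),\\
Q_H(M)&=\sum_z e^{-\Phi(M,z)}\prod_{a\text{ fixed}}\mu_a(z_a).
\end{align*}

\begin{lemma}\label{lem:lower}
For every $M\in\Lc_H$, we have $Q_H(M)\le P(M)+\tau r(M)$.
\end{lemma}
\begin{proof}
Give the fixed agents the cutoffs $z$. Since $\nu_a\gest\mu_a$ and $F^+_{ab}$ is nonincreasing, the second sum in $\Psi$ is at least $\E_\nu h$. By Jensen's inequality, $\sum_a\KL(\nu_a\|\mu_a)+\E_\nu h\ge-\log\E_\mu[e^{-h}\mid z]$. Hence $Q_H(M)\le\E_\mu e^{-h}$, and \eqref{eq:thin} applies.
\end{proof}

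\begin{theorem}\label{thm:sub}
$\Psi$ is submodular on the lattice of configurations, and $Q_H$ is log-supermodular on $\Lc_H$.
\end{theorem}
\begin{proof}
The second statement follows from the first by Lemma~\ref{lem:closure}(b) and (c), since for fixed $a$ the weight $\mu_a(z_a)$ depends on $z_a$ alone. We treat the terms of $\Psi$ in turn.

\paragraph{Claim 1.} $\KL(\nu\|p_{a,m})$ is submodular in the state $(m,\nu)$.

With $T=T_\nu$ and $T(N+1)=0$, it equals
\[ \sum_x\bigl(T(x)-T(x+1)\bigr)\log\bigl(T(x)-T(x+1)\bigr)-\log p_{a,m}(1)-\sum_{x\ge2}T(x)\log\frac{p_{a,m}(x)}{p_{a,m}(x-1)} . \]
Each term of the first sum is a convex function of a difference of two coordinates. The middle term depends on one coordinate. In the last sum, each logarithm is nondecreasing in $m$ by (C1).

\paragraph{Claim 2.} For $j\ge1$, the moment $\alpha_{ab}=\E U_{ab}^j$ is a nonnegative, nonincreasing, submodular function of the state of $a$. For free $a$, so is $\bar\alpha_{ab}=\alpha_{ab}\mathbf 1[b>_aM(a)]$.

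For fixed $a$, and for $\bar\alpha_{ab}$, the function is a nonincreasing function of one coordinate. Consider $\alpha_{ab}$ for free $a$, and two states $(m,\nu)$ and $(m',\nu')$ with $m\le_am'$.

For monotonicity, suppose also that $\nu'\gest\nu$. If $b\le_am$, use $\nu'\gest\nu$. If $b>_am'$, use $p_{a,m'}\gest p_{a,m}$. If $m<_ab\le_am'$, use $\nu'\gest p_{a,m}$ and $F^-_{ab}\le F^+_{ab}$.

For submodularity, let $\nu,\nu'$ be arbitrary. The meet and join are $(m,\nu\wedge\nu')$ and $(m',\nu\vee\nu')$. If $b\le_am$, equality holds, since $\nu+\nu'=(\nu\wedge\nu')+(\nu\vee\nu')$. If $b>_am$, the value at the meet equals the value at $(m,\nu)$. By monotonicity, the value at the join is at most the value at $(m',\nu')$.

\paragraph{Claim 3.} For each pair $wf$, the function $\mathbf 1[wf\notin M]\,\E\,c(U_{wf}U_{fw})$ is submodular.

The power series of $c$ has nonnegative coefficients, so it suffices to treat $\mathbf 1[wf\notin M]\,\alpha_{wf}\alpha_{fw}$ for each $j$. In the order on configurations, $\alpha_{wf}$ is nondecreasing and $\alpha_{fw}$ is nonincreasing. If $wf$ lies in no matching of $\Lc_H$, Lemma~\ref{lem:closure}(a) applies directly. If $wf\in H$, the function is zero. Otherwise $w$ and $f$ are free, and opposition gives
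\[ \mathbf 1[wf\notin M]\,\alpha_{wf}\alpha_{fw}=\bar\alpha_{wf}\alpha_{fw}+\alpha_{wf}\bar\alpha_{fw} . \]
Lemma~\ref{lem:closure}(a) applies to both products.
\end{proof}

\subsection{The bound is nearly tight}\label{sec:tight}

\begin{theorem}\label{thm:tight}
There are constants $K,K'$ and $\zeta_0>0$, depending only on $\tau$ and $\varphi$, and a choice of $J$ polynomial in the size of the tables and $1/\zeta$, such that the following holds for $\zeta\le\zeta_0$. Every matching $M$ with $P(M)\ge\tau$ contains a partial matching $H$ of at most $K$ pairs such that no two free agents block $M$ in $A$, and
\[ Q_H(M)\ge P(M)-\tau r(M)-K'n^2\zeta . \]
\end{theorem}
\begin{proof}
Write $P=P(M)$ and $r=r(M)$. Define $D$, $L$ and $\gamma$ by
\[ e^D=1+\frac4\tau,\qquad L=\frac{2(1+2D)}{\tau^2},\qquad \gamma L\Bigl(\frac{e^{L/\tau}}{2\tau^2}+\frac{12}{\tau^3}\Bigr)=\frac\tau2 . \]
Take $\eta\le\min(\gamma,\tau/5)$ as in the table version of (C3), and let $\zeta_0=\eta$.

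\paragraph{Step 1: discarding low cutoffs.}
The function $d_a(x_a)=\sum_{e\ni a}\E_\mu[k_e\mid x_a]$ is nonincreasing, so $C_a=\{x:d_a(x)\le D\}$ is an upper interval of $[N]$. Let $C$ be the event that $x_a\in C_a$ for all $a$.

Let $\mathcal E$ be the event that $x_w\notin C_w$ for some worker $w$. Condition on workers' cutoffs in $\mathcal E$. The pairs at such a $w$ block independently, so $M$ is stable with probability at most $e^{-D}$. Hence $r\ge(1-e^{-D})\Pr[\mathcal E]$ and
\[ \Pr[M\text{ stable and }\mathcal E]\le e^{-D}\Pr[\mathcal E]\le r/(e^D-1)=\tau r/4 . \]
The same holds for firms. Therefore
\begin{equation}\label{eq:trunc}
\mu(C)\ \ge\ \Pr[M\text{ stable and }C]\ \ge\ P-\tau r/2\ \ge\ \tau/2 .
\end{equation}
Let $\mu'=\prod_a\mu'_a$ be $\mu$ conditioned on $C$, and let $\E'$ denote expectation under $\mu'$. Put $\beta_{ab}=\E'F_{ab}(x_a)$. For $e=wf$, put $\lambda_e=\E'k_e=\beta_{wf}\beta_{fw}$.

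Under $\mu$, let $X'$ count the blocking pairs $wf$ with $x_w\in C_w$ and $x_f\in C_f$, and let $\Lambda=\E X'$. Disjoint pairs contribute independently. Pairs sharing an agent $a$ are independent given $x_a$, and $d_a\le D$ on $C_a$. Thus $\E X'^2\le\Lambda^2+(1+2D)\Lambda$. By Cauchy--Schwarz, $r\ge\Pr[X'>0]\ge\Lambda/(\Lambda+1+2D)$, so $\Lambda\le(1+2D)r/P$. Hence
\begin{equation}\label{eq:load}
\sum_e\lambda_e\le\Lambda/\mu(C)\le Lr .
\end{equation}

\paragraph{Step 2: choosing $H$.}
Call $a$ \emph{heavy} if $\sum_{e\ni a}\lambda_e>\eta^2$ or $\mu_a(C_a)<1-\eta^2$. By \eqref{eq:trunc} and \eqref{eq:load}, there are at most $K=(2L+\log(2/\tau))/\eta^2$ heavy agents. Let $H$ consist of the pairs of $M$ that contain one.

By (C2), for every agent $a$,
\begin{equation}\label{eq:big}
b>_aM(a)\quad\Longrightarrow\quad\beta_{ab}\ge\mu_a(C_a)/2\ge\tau/4>\eta .
\end{equation}
So if $ab\notin M$ and $\beta_{ab}\le\eta$, then $b<_aM(a)$ and (C3) applies. This gives
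\begin{equation}\label{eq:small}
\beta_{ab}\le\eta\quad\Longrightarrow\quad\E'F_{ab}(x_a)^2\le\gamma\beta_{ab}+4\zeta/\tau .
\end{equation}
Let $e=wf\notin M$ join two free agents. Then $\lambda_e\le\eta^2$, so one of $\beta_{wf},\beta_{fw}$ is at most $\eta$. By \eqref{eq:big}, $e$ does not block $M$ in $A$. By \eqref{eq:small}, $\E'k_e^2\le\gamma\lambda_e+4\zeta/\tau$.

\paragraph{Step 3: separating the free agents.}
We use the Hoeffding decomposition \cite{Hoeffding}. If $e=wf$ joins two free agents, let
\[ \ell_e=\E'[c(k_e)\mid x_w]+\E'[c(k_e)\mid x_f]-\E'c(k_e). \]
For all other pairs let $\ell_e=c(k_e)$. Put $\ell=\sum_e\ell_e$ and $R=h-\ell$. Each difference $c(k_e)-\ell_e$ has mean zero given either of its cutoffs. So these differences are orthogonal, and each has second moment at most $\E'c(k_e)^2\le\E'k_e^2/\tau^2$. By Step 2,
\begin{equation}\label{eq:R}
\E'R^2\le\gamma Lr/\tau^2+4n^2\zeta/\tau^3 .
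\end{equation}
We have $h\ge0$, and $\ell\ge-L/\tau$ by \eqref{eq:load}. Taylor's theorem therefore gives
\begin{equation}\label{eq:taylor}
e^{-\ell}(1-R)\ge e^{-h}-\tfrac12e^{L/\tau}R^2 .
\end{equation}

\paragraph{Step 4: choosing $\nu$.}
Condition on the cutoffs $z$ of the fixed agents, with $z_a\in C_a$. Up to an additive constant, $\ell$ is then the sum over free $a$ of
\[ g_a^z(x_a)=\sum_{e\ni a}\E'[c(k_e)\mid x_a,z] . \]
This function is nonnegative and nonincreasing. Let $\nu_a^z$ be proportional to $e^{-g_a^z}\mu'_a$. Then $\nu_a^z\gest\mu'_a\gest\mu_a$.

The product $\nu^z$ has density $e^{-\ell}/Z$ with respect to $\prod_{a\text{ free}}\mu'_a$, where $Z=\E'[e^{-\ell}\mid z]$. With $\rho=\prod_{a\text{ free}}\mu_a(C_a)$, it follows that
\[ \Psi_0(z):=\sum_{a\text{ free}}\KL(\nu_a^z\|\mu_a)+\E_{\nu^z}h=-\log(\rho Z)+\E_{\nu^z}R . \]
Hence $e^{-\Psi_0(z)}\ge\rho Z(1-\E_{\nu^z}R)=\rho\,\E'[e^{-\ell}(1-R)\mid z]$. Write $\Psi(M,z,\nu^z)=\Psi_0(z)+\Delta(z)$. As in Lemma~\ref{lem:lower}, $\Delta(z)\ge0$.

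Round the tails of each $\nu_a^z$ up to multiples of $1/J$. This gives a configuration, and changes each probability by at most $1/J$. It changes $\Psi$ by $O\bigl(n^2N(\log J+\max|\log p_{a,m}(x)|+1/\tau)/J\bigr)$. We choose $J$ so that this is at most $\zeta$. Since $\Psi_0\ge0$, we get $e^{-\Phi(M,z)}\ge e^{-\Psi_0(z)}-\Delta(z)-\zeta$.

Now sum over $z$. Using \eqref{eq:taylor}, then $e^{-h}\ge\prod_e(1-k_e)$ and \eqref{eq:trunc},
\begin{align}
Q_H(M)&\ge\mu(C)\,\E'[e^{-\ell}(1-R)]-\E'\Delta-\zeta\notag\\
&\ge P-\tau r/2-\tfrac12e^{L/\tau}\E'R^2-\E'\Delta-\zeta .\label{eq:total}
\end{align}

\paragraph{Step 5: bounding $\Delta$.}
For free $a$, let $t_a(z)$ be the total variation distance between $\mu_a$ and $\nu_a^z$. The distance from $\mu_a$ to $\mu'_a$ is at most $\eta^2$. The distance from $\mu'_a$ to $\nu_a^z$ is at most $1-\E_{\mu'_a}e^{-g_a^z}\le\E_{\mu'_a}g_a^z$. So
\begin{equation}\label{eq:tv}
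t_a(z)\le\eta^2+\frac1\tau\sum_{e\ni a}\E'[k_e\mid z] .
\end{equation}
A pair $ab$ contributes to $\Delta$ only if one of its agents, say $a$, is free and has $b>_aM(a)$. Then \eqref{eq:big} gives $\beta_{ba}\le4\lambda_{ab}/\tau\le\eta$. Hence $a<_bM(b)$, and \eqref{eq:small} applies to $F_{ba}$.

Let $Y(z)=\E'[F_{ba}(x_b)\mid z]$. Then $\E U_{ba}\le Y(z)$: equality holds if $b$ is fixed, and $\nu_b^z\gest\mu'_b$ if $b$ is free. The function $x\mapsto\E\,c(F^+_{ab}(x)U_{ba})$ thus takes values in $[0,Y(z)/\tau]$. So the pair contributes at most $t_a(z)Y(z)/\tau$.

In the sum in \eqref{eq:tv}, the term $e=ab$ is at most $Y$, and the other terms are independent of $Y$. Also $\E'Y=\beta_{ba}$ and $\E'Y^2\le\E'F_{ba}(x_b)^2$. Therefore
\[ \E'[t_aY]\le\Bigl(\eta^2+\frac{\eta^2}\tau\Bigr)\beta_{ba}+\frac{\gamma\beta_{ba}+4\zeta/\tau}\tau\le\frac{12\gamma\lambda_{ab}+4\zeta}{\tau^2} . \]
Summing over pairs, $\E'\Delta\le(12\gamma Lr+4n^2\zeta)/\tau^3$. Substitute this and \eqref{eq:R} into \eqref{eq:total}. By the choice of $\gamma$, the terms containing $\gamma$ add up to $\tau r/2$. The remaining error is at most $K'n^2\zeta$ for a constant $K'$.
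\end{proof}

\section{Algorithm for Finding a Robust Matching}

The algorithm is given in Figure~\ref{fig:alg}. We may assume $\eps\le1$.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.93\textwidth}
\textsc{FindRobustMatching}$(A,\eps,\delta)$:\\
\textbf{Input:} An instance $A$, the noise parameters, and $\eps,\delta>0$.\\
\textbf{Output:} A matching of nearly minimum risk.
\begin{enumerate}
\item Let $\tau=\eps/(2+\eps)$. Compute the tables, with $\zeta\le\zeta_0$ a sufficiently small constant multiple of $\delta/n^2$.
\item For each partial matching $H$ with at most $K$ pairs and $\Lc_H\ne\emptyset$, find $M_H\in\Lc_H$ maximizing $\log Q_H$ within additive error $\zeta$.
\item Evaluate each $Q_H(M_H)$ within $\zeta$, and return the $M_H$ of largest value.
\end{enumerate}
\end{minipage}}
\caption{The approximation scheme for Setting II.}\label{fig:alg}
\end{figure}

\begin{lemma}\label{lem:time}
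For fixed $\eps$, the algorithm runs in time polynomial in the input size and $1/\delta$.
\end{lemma}
\begin{proof}
Fix $H$, $M$ and $z$. Encode $\nu$ by the $O(nNJ)$ bits $[T_{\nu_a}(x)\ge i/J]$, complemented for workers. The constraints on $\nu$ are implications between bits and prescribed values of bits. So the feasible $\nu$ are the closed sets of an explicit poset. The function $\Psi$ is a rational combination of polynomially many logarithms of rationals. By Theorem~\ref{thm:sub} and Lemma~\ref{lem:sfm}, $\Phi(M,z)$ can be computed to any polynomial number of bits.

There are at most $N^{2K}$ vectors $z$, so the same holds for $\log Q_H(M)$. A second use of Theorem~\ref{thm:sub} and Lemma~\ref{lem:sfm}, now on $\Lc_H$, finds $M_H$. There are $n^{O(K)}$ choices of $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Passing to the tables changes every risk by at most $2n\zeta$, so we work with the tables. Let $M^*$ be optimal and let $M$ be the output. If $P(M^*)<\tau$, then $r(M)\le1\le r(M^*)/(1-\tau)$, and we are done.

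Otherwise Theorem~\ref{thm:tight} gives an $H^*$ that is tried in Step 2, with $M^*\in\Lc_{H^*}$ and $1-Q_{H^*}(M^*)\le(1+\tau)r(M^*)+K'n^2\zeta$. Let $H$ be the partial matching that produced $M$. By Lemma~\ref{lem:lower},
\[ (1-\tau)r(M)\le1-Q_H(M)\le1-Q_{H^*}(M^*)+3\zeta\le(1+\tau)r(M^*)+(K'n^2+3)\zeta . \]
Finally, $(1+\tau)/(1-\tau)=1+\eps$.
\end{proof}

\begin{remark}
The exponent of the running time grows very quickly as $\eps\to0$. However, if the least risk is below the constant $\eta^2/L$, then no agent is heavy and $H=\emptyset$ suffices. For such inputs the degree of the polynomial does not depend on $\eps$.
\end{remark}

\section{Hardness}

In the lists below, agents that are not mentioned come last, in any order.

\subsection{Proof of Theorem~\ref{thm:hardtwo}}

Take a graph with $s$ edges and no isolated vertex. A vertex $v$ of degree $d$ gets a \emph{block} of workers $w_i$ and firms $f_i$, with $i\in\mathbb Z_{4d}$. Each neighbor $u$ of $v$ is assigned its own group of indices $j,\dots,j+3$, and we write $y_{vu}=w_j$ and $g_{vu}=f_{j+3}$. There are also seven dummy workers $d_1,\dots,d_7$. Each ranks all block firms first and then its own dummy firm, which ranks it first. Thus $n=8s+7$. The lists in a group are
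\begin{align*}
w_j&:\ (f_j,\ f_{j+1},\ g_{uv}) & w_i&:\ f_i,\ f_{i+1}\quad(j<i\le j+3)\\
f_j&:\ (w_{j-1},\ w_j) & f_{j+1}&:\ (w_j,\ w_{j+1},\ d_1)\\
f_{j+2}&:\ (w_{j+1},\ w_{j+2},\ d_1,\dots,d_7) & f_{j+3}&:\ w_{j+2},\ y_{uv},\ w_{j+3}.
\end{align*}
Instance $A$ has the order shown. Entries in parentheses have equal utilities. All other gaps between consecutive utilities are a large constant times $n$. Since $\varphi$ has exponential tails, $B$ is within total variation distance $36^{-2s}/100$ of the instance obtained by shuffling each parenthesis uniformly. We compute with the latter.

A block is in \emph{state} $\sigma\in\{0,1\}$ if each $w_i$ is matched to $f_{i+\sigma}$. Every choice of states, with the dummies matched to their own firms, is stable for $A$. The all-one choice gives each firm its first choice, so it is worker-pessimal. Hence in every stable matching each block worker has one of its first two choices. It follows that there are no other stable matchings.

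Every pair that can block depends on the random lists of a single group. So $P$ is a product over the ordered pairs $(v,u)$ of factors $\pi_{\sigma_v\sigma_u}$. The firm $g_{uv}$ prefers $w_j$ to its partner exactly when $\sigma_u=0$. If $t$ of the two other firms in $w_j$'s parenthesis prefer $w_j$ to their partners, then $w_j$ blocks with neither with probability $1/(t+1)$.

Suppose $\sigma_v=0$. The firms $f_{j+1}$ and $f_{j+2}$ must rank their partners above their tied dummies, which has probability $\frac12\cdot\frac18$. Given this, $f_{j+1}$ prefers $w_j$ to its partner with probability $\frac13$. Hence
\[ \pi_{00}=\tfrac1{16}\bigl(\tfrac23\cdot\tfrac12+\tfrac13\cdot\tfrac13\bigr)=\tfrac1{36},\qquad
\pi_{01}=\tfrac1{16}\bigl(\tfrac23+\tfrac13\cdot\tfrac12\bigr)=\tfrac5{96}. \]
Suppose $\sigma_v=1$. Now $f_{j+1}$ and $f_{j+2}$ must rank their partners first, which has probability $\frac13\cdot\frac19$. The firm $f_j$ prefers $w_j$ to its partner with probability $\frac12$. Hence
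\[ \pi_{10}=\tfrac1{27}\bigl(\tfrac12\cdot\tfrac12+\tfrac12\cdot\tfrac13\bigr)=\tfrac5{324},\qquad
\pi_{11}=\tfrac1{27}\bigl(\tfrac12+\tfrac12\cdot\tfrac12\bigr)=\tfrac1{36}. \]
Since $\pi_{01}\pi_{10}=\frac{25}{24}\cdot36^{-2}$, the matching with states $\sigma$ has
\[ P=(1\pm0.01)\,36^{-2s}\,(25/24)^{\mathrm{cut}(\sigma)} . \]
A single edge already violates \eqref{eq:lsm}. Max-Cut is NP-hard to approximate within any factor below $17/16$ \cite{Hastad}, and the largest cut has at least $s/2$ edges. So it is NP-hard to find a cut within $s/40$ of the optimum, and the theorem follows. \qed

\subsection{Proof of Theorem~\ref{thm:hardone}}

Take an integer $k\ge2$ and an acyclic digraph on a vertex set $V$ with $|V|\ge2$. Call $S\subseteq V$ \emph{short} if it contains no directed path on $k$ vertices.

Each $v\in V$ gets a block of workers $w_{v,i}$ and firms $f_{v,i}$, with $i\in\mathbb Z_k$. The pair $w_{v,i}f_{v,i+s}$ has \emph{shift} $s\in\{0,\dots,k-1\}$. Within a block, workers rank firms by increasing shift, and firms rank workers by decreasing shift. Let $g_v=f_{v,1}$. For each $u$ and $s$, insert all $g_v$ with $v\ne u$ into the list of $w_{u,s}$, just before its firm of shift $s$. This defines $A$, with $n=k|V|$. Block $v$ is in \emph{state} $\sigma_v$ if all its agents are matched by pairs of shift $\sigma_v$.

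\begin{lemma}
The stable matchings of $A$ are exactly the choices of a state for each block.
\end{lemma}
\begin{proof}
Each such choice is stable, because the two sides of a block rank shifts oppositely and firms rank outsiders last. Let $M_s$ put every block in state $s$. In the worker-proposing algorithm, let the workers $w_{v,i}$ with $i\ne0$ propose first. Each $w_{u,0}$ is then rejected by the other blocks and accepted by $f_{u,0}$. So $M_0$ is firm-pessimal, and every stable matching $M$ stays within blocks.

For $s\ge1$, the matching $(M\wedge M_s)\vee M_{s-1}$ gives a worker shift $s$ if its shift in $M$ is at least $s$, and shift $s-1$ otherwise. If $w_{v,i}$ gets shift $s$, then so does $w_{v,i+1}$, or else they would share a firm. This holds for every $s$, so the shifts of $M$ are constant on each block.
\end{proof}

We now define an error $B_v$ for each $v$. Let $X_0=\{w_{u,0}:u\ne v\}$, and for $s\ge1$ let $X_s=\{w_{u,s}:u\to v\text{ is an arc}\}$. Let $m_s$ be the partner of $g_v$ in state $s$. In $B_v$, the list of $g_v$ becomes
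\[ X_{k-1},\ m_{k-1},\ X_{k-2},\ m_{k-2},\ \dots,\ X_0,\ m_0 . \]
The worker $w_{u,s}$ prefers $g_v$ to its partner exactly when $\sigma_u\ge s$. So the matching with states $\sigma$ is stable for $B_v$ if and only if
\[ \sigma_v\ge1\quad\text{and}\quad\sigma_u<\sigma_v\text{ for every arc }u\to v . \]
The vertices satisfying this condition form a short set. Conversely, let $S$ be short. Put $\sigma_v=0$ outside $S$. For $v\in S$, let $\sigma_v$ be the number of vertices on a longest path in $S$ ending at $v$. Then every $v\in S$ satisfies the condition. Hence the largest number of errors survived by a stable matching equals the largest size of a short set.

For (a), let $B$ be uniform over the $B_v$. With $k=2$, the short sets of an acyclically oriented graph are its independent sets. Their maximum size is NP-hard to approximate within $|V|^{1-\eps}$ for every $\eps>0$ \cite{Zuckerman}. The least risk is $1/|V|$ times the least size of the complement of a short set. Svensson \cite{Svensson} proved, under the Unique Games Conjecture, that for every constant there is a $k$ for which this size is NP-hard to approximate within that constant.

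For (b), take $k=2$, and let each $g_v$ adopt its new list independently with probability $|V|^{-2}$. A matching in $\Mc_A$ that is unstable for exactly $t$ of the $B_v$ has risk $1-(1-|V|^{-2})^t=(1-O(1/|V|))\,t/|V|^2$. A matching outside $\Mc_A$ has risk at least $1-1/|V|$. The least possible $t$ is the size of a minimum vertex cover, which is NP-hard to approximate within $1.3606$ \cite{DS}. \qed

\section{Discussion}

The difficulty of finding a robust stable matching depends on the kind of error more than on the number of agents who err. One arbitrary error makes the problem as hard as independent set. Yet $2n$ simultaneous errors admit an approximation scheme when they follow a standard model, because such noise respects the order of the lattice.

Several questions remain. Can the running time in Theorem~\ref{thm:main} be made polynomial in $1/\eps$, and can $\delta$ be removed? Theorem~\ref{thm:hardtwo} does not rule this out, since all risks in its instances are exponentially close to one. That theorem also leaves open whether exact optimization is hard for two-sided Mallows noise. We used symmetry of the density only to prove (C3), and we do not know whether Theorem~\ref{thm:main} holds for all log-concave noise. Finally, it would be useful to extend the results to markets with capacities, such as school choice.

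\appendix
\section{Computing the Tables}\label{app:tables}

\begin{proof}[Proof of Lemma~\ref{lem:tables}]
Let $\sigma$ be a small constant multiple of $\zeta/n$. Constants here depend only on $\varphi$.

\emph{Bounding the utilities.} For some $T=O(\log(n/\sigma))$, all $n$ noise terms of an agent lie in $(-T/2,T/2)$ with probability at least $1-\sigma$. Reduce to $T$ every larger gap between consecutive utilities. On that event the random list does not change. For Mallows noise, replace $q$ by $\max(q,\sigma/n)$; when $q\le\sigma/n$, the original list has probability at least $(1-q)^n\ge1-\sigma$. The new model is of the same kind as the old one, so Lemma~\ref{lem:props} holds for it. After translating the utilities, an interval $I$ with polynomially bounded endpoints carries all but $\sigma$ of the mass of every $p_m$. Let $[N]$ index a grid of mesh $\sigma^2$ on $I$.

\emph{The distributions.} Each $p_m$ is log-concave and bounded by a constant. Let $I_m$ be the interval on which the slope of $\log p_m$ is at most $1/\sigma$ in absolute value. The mass of $p_m$ outside $I_m$ is $O(\sigma)$.

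At each grid point $x$, clip the ratio $p_m(x+\sigma^2)/p_m(x)$ to $[1/2,2]$. By (C1), the result is nondecreasing as $m$ improves. Compute rational approximations with relative error $\sigma/N$, and take running maxima over $m$ to keep this monotonicity. Let $\tilde p_m$ be the distribution on the grid with these successive ratios. It is positive, has polynomial bit size, and satisfies the first part of (C1).

No clipping occurs inside $I_m$, where the accumulated relative error is $O(\sigma)$. Outside $I_m$, the weights shrink by a factor $e^{-\Omega(\sigma)}$ per step. They start from $O(\sigma^2)$, so they total $O(\sigma)$. Since $p_m$ is bounded and unimodal, replacing the masses of the cells by $\sigma^2p_m(x)$ has total error $O(\sigma^2)$. Thus $\tilde p_m$ is within total variation distance $O(\sigma)$ of the true cutoff rounded down to the grid.

\emph{The envy probabilities.} The functions $F_b^\pm$ are $O(1)$-Lipschitz. Compute their values at the grid points within $\sigma$, as rationals in $[0,1]$. Then take maxima to restore monotonicity in $x$, the inequality $F_b^-\le F_b^+$, and (C2) with respect to $\tilde p_m$. The exact functions have these properties, so the values change by $O(\sigma)$.

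The distribution of each envy set has now changed by $O(n\sigma)\le\zeta$. The two moments in (C3) have changed by $O(\sigma)\le\zeta$. Halving $\eta$ gives the stated form of (C3).
\end{proof}

\end{document}
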